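\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title[The 7-canonical map of threefolds with $\chi(\omega)\ge 0$]
{The 7-canonical map of threefolds with non-negative canonical
Euler--Poincar\'e characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ be a smooth complex projective 3-fold of general type with
$\chi(\omega_V)\ge 0$. We show that for every $m\ge 7$ the $m$-canonical map
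is either birational or a double cover of a rational 3-fold. The bound 7 is
optimal. We also determine when the $m$-canonical map fails to be birational
for some $m\ge 9$. This happens for three families of weighted complete
intersections and for one further numerical type, which we realize.
\end{abstract}
\maketitle

\section{\bf Introduction}

All varieties are defined over $\bC$.

Let $V$ be a smooth projective 3-fold of general type, with pluricanonical
maps $\varphi_m$ and plurigenera $P_m$. Chen and Zuo \cite{CZ} proved that
$\varphi_m$ is birational for all $m\ge 14$ if $\chi(\omega_V)\ge0$. The
hypersurface $X_{28}\subset\bP(1,3,4,5,14)$ attains this bound. The closest
related results are the following.
\begin{itemize}
\item $\varphi_m$ is birational for $m\ge7$ if $q(V)>0$ (Chen--Hacon
\cite{CH}), for $m\ge 8$ if $p_g\ge2$ (Chen \cite{Ch}), and for $m\ge11$ if
$P_2\ge2$ (Chen--Chen \cite{CC3}).
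\item $\varphi_m$ is birational for $m\ge14$ whenever $p_g>0$ (Yu \cite{Yu}),
as conjectured by Chen--Hu--Penegini \cite{CHP}.
\item If $p_g>0$, then $\operatorname{Vol}(V)\ge\frac1{30}$, with equality
only for $X_{28}$ (Bie--Du--Yu \cite{BDY}, extending \cite{CC0}).
\end{itemize}

The 3-fold $X_{28}$ is a double cover of a rational variety, like a
hyperelliptic curve. We show that from $m=7$ on this is the only obstruction
to birationality.

\begin{thm}\label{main}
Let $V$ be a smooth projective 3-fold of general type with
$\chi(\omega_V)\ge0$, and let $m\ge7$. Then $\varphi_m$ is either birational
onto its image or generically finite of degree $2$ onto a rational 3-fold.
\end{thm}

\begin{exmp}
A general $X_{21}\subset\bP(1,3,4,5,7)$ (see \cite{Fl}) has $\chi(\omega)=0$.
Its 6-canonical map is birationally the projection to $\bP(1,3,4,5)$, of
degree 3. So the bound 7 cannot be lowered.
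\end{exmp}

Our second theorem describes the double covers which need a large $m$.

\begin{thm}\label{class}
Let $V$ be as in Theorem \ref{main}. Then $\varphi_m$ is birational for all
$m\ge9$, and for all $m\ge7$ if $P_2=1$, except in the following cases. In
these cases $\varphi_m$ is birational if and only if $m\ge m(V)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clccc}
&canonical model&$P_2$&$\operatorname{Vol}$&$m(V)$\\ \hline
{\rm(1)}&$X_{28}\subset\bP(1,3,4,5,14)$&$1$&$1/30$&$14$\\
{\rm(2)}&$X_{22}\subset\bP(1,2,3,4,11)$&$2$&$1/12$&$11$\\
{\rm(3)}&$X_{6,20}\subset\bP(1,2,3,4,5,10)$&$2$&$1/10$&$10$\\
{\rm(4)}&any with $\deg\varphi_7=2$ and&$1$&$1/12$&$10$
\end{tabular}
\end{center}
\end{thm}

The first three families are in \cite{Fl}. The fourth case also occurs.

\begin{exmp}\label{quot}
Let $t,a,b,x,c,z$ be the coordinates of $\bP(1,2,3,3,4,8)$, and let $j$ change
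the signs of $a,b,c,z$. Let $\tilde X$ be given by
$$b^2+ac+x^2+t^6=0,\qquad z^2=f_{16}(t,a,b,x,c),$$
with $f_{16}$ general and $j$-invariant. Then $\tilde X$ is quasi-smooth, with
$K=\OO(1)$, $K^3=\frac16$, and two points of each of the types
$\frac12(1,1,1)$, $\frac13(1,2,2)$, $\frac14(1,3,3)$. The involution $j$ acts
freely and fixes the 3-form corresponding to $t$. So $\tilde X/j$ has
$p_g=P_2=1$, $\chi(\omega)=0$ and $K^3=\frac1{12}$. The first invariant
monomial which is odd in $z$ is $az$, of degree 10. Hence $\varphi_9$ is not
birational.
\end{exmp}

\begin{cor}
Let $V$ be as in Theorem \ref{main}. If $V$ is not birational to a double
cover of $\bP^3$, then $\varphi_m$ is birational for all $m\ge7$. If
$\operatorname{Vol}(V)>\frac1{10}$, then $\varphi_m$ is birational for all
$m\ge9$.
\end{cor}

The second statement is sharp in the volume by (3), and in $m$ by
$X_{18}\subset\bP(1,2,2,3,9)$.

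We add two tools to the restriction method of \cite{CZ}. The first is a
converse of the residue theorem in the canonical ring, which allows arbitrary
base loci. It is in the spirit of Griffiths--Harris \cite{GH}; see also
Ein--Lazarsfeld \cite{EL}. It involves the Jacobian of three pluricanonical
functions, and such Jacobians are already used in \cite{Yu}. The second tool
is the holomorphic Lefschetz formula for the covering involution, which we
compare with Reid's plurigenus formula.

\section{\bf Notations and set up}

By \cite{CH} we may assume $q(V)=0$. Then $\chi(\omega_V)\ge0$ means
$p_g\ge1+h^2(\OO_V)$. In particular $h^2(\OO_V)=\chi(\OO_V)=0$ if $p_g=1$.

Let $X$ be a $\bQ$-factorial terminal minimal model and $R=\bigoplus R_k$ its
canonical ring. Fix $0\ne t\in R_1$, with divisor $T$ on $X$. The field
generated by $R_m/t^m$ grows with $m$, so it suffices to prove Theorem
\ref{main} for $m=7$. Let $\pi:X'\to X$ be a resolution and put $L=\pi^*T$.
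Then $L\le\operatorname{div}_{X'}(t)$, and $t$ vanishes on every exceptional
divisor. We blow up $X'$ further whenever we need normal crossings, free
movable parts or equivariance.

\begin{setup}{\bf The first pencil.}
Let $d$ be least with $P_d\ge2$, and take $x_d\in R_d\setminus\bC t^d$. Let
$f:X'\to\bP^1$ be the Stein factorization of $x_d/t^d$. Let $F$ be a general
fiber and $\sigma:F\to F_0$ the map to its minimal model. The form $t$ induces
a divisor $K_t\in|K_{F_0}|$.

Let $D$ be the largest $\bQ$-divisor on $\bP^1$ with $f^*D\le L$; it can be
computed from the divisors on the canonical model. Put
$$\mu=\deg D,\qquad \theta_k=\deg\lfloor kD\rfloor .$$
The $h\in R_k$ with $h/t^k\in\bC(\bP^1)$ form a space of dimension
$\theta_k+1$. We have $\theta_d\ge1$ and $\mu\ge\frac1d$, and $\varphi_k$
separates general fibers of $f$ for $k\ge d$.

We call $F$ an $(a,b)$-surface if $(K_{F_0}^2,p_g(F))=(a,b)$. As $p_g(F)>0$,
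the bicanonical map of $F$ is generically finite \cite{Xi}. The tricanonical
map is birational unless $F$ is a $(1,2)$- or $(2,3)$-surface \cite{Bom}. In
these two cases the bicanonical map has degree 2 onto a quadric cone or a
Veronese surface. If $F$ is not a $(1,2)$-surface, then
$\sigma^*K_{F_0}\cdot C\ge2$ for every moving curve $C$
\cite[Lemma 2.4]{CC3}.
\end{setup}

The next two lemmas are variants of \cite[Section 3]{CZ} and
\cite[Section 2]{CC3}. We need them with actual divisors, not only with
numerical classes.

\begin{lem}\label{surf}
{\rm(i)} Let $n\ge2$, or $n=1$ and $h^2(\OO_X)=0$. If $\theta_{k-n}\ge n$, then
$|kK_{X'}||_F$ contains $|nK_F|$ up to a fixed divisor.

{\rm(ii)} $L|_F\ge\frac{\mu}{1+\mu}\sigma^*K_t$.

{\rm(iii)} If $\mu>\frac23$, then $\varphi_5$ is generically finite.
\end{lem}
\begin{proof}
The map $H^0(n(K_{X'}+F))\to H^0(nK_F)$ is onto, by Kawamata's extension
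theorem \cite[Theorem A]{Ka} if $n\ge2$ and by $h^1(K_{X'})=0$ if $n=1$. This
gives (i). For divisible $n$ take $k=n+n/\mu$. Then the functions in the free
system $H^0(n\sigma^*K_t)$ are restrictions of functions in $R_k/t^k$, whose
poles are bounded by $kL$. This gives (ii).

For (iii) put $M=K_{X'}+F-\frac1n\operatorname{Fix}|n(K_{X'}+F)|$ with $n$
divisible. It is nef and $M|_F\sim\sigma^*K_{F_0}$. The divisor
$$N=M+3L-\tfrac2\mu(L-f^*D)-2F\equiv M+(3-\tfrac2\mu)L$$
is nef and big, and $K_{X'}+\up N+F\le5K_{X'}$. By Kawamata--Viehweg
vanishing, $|5K_{X'}||_F$ contains $|2\sigma^*K_{F_0}|$.
\end{proof}

\begin{setup}\label{adm}{\bf Curves.}
We call a number $c$ \emph{admissible} for curves $C=C_1,\dots,C_n$ on $F$ in
either of two situations.
\begin{itemize}
\item[(a)] Each $C_i$ is a general fiber of a fibration $g:F\to\Gamma$. There
is a $\bQ$-divisor $D'>0$ with $L|_F\ge g^*D'$, and
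$c=\frac1\mu+\frac n{\deg D'}$.
\item[(b)] $c$ is an integer and $cK_{X'}\ge F+S$ with $|S|$ free. The $C_i$
are components of $S|_F$ for a general $S$.
\end{itemize}
Put $\xi=L\cdot C$.
\end{setup}

\begin{lem}\label{curve}
Let $c$ be admissible and $\lambda>c$. Assume $\lambda$ rational in case
{\rm(a)} and integral in case {\rm(b)}. Then the restriction of
$H^0(K_{X'}+\up{\lambda L})$ to $\bigcup C_i$ contains
$$\textstyle\bigoplus_i H^0(K_{C_i}+\Delta_i),\qquad
\Delta_i=\up{(\lambda-c)L}|_{C_i}\ge0 .$$
For $\lambda=k-1$ these sections come from $R_k$. Hence
\begin{equation}\label{xi}
k\xi\ge2g(C)-2+\up{(k-1-c)\xi}\quad\text{whenever }(k-1-c)\xi>1,
\end{equation}
and $\xi\ge\frac{2g(C)-2}{1+c}$. If $(k-1-c)\xi>2$, then $\varphi_k|_C$ is
birational.
\end{lem}
\begin{proof}
In case (a), apply vanishing on $X'$ to
$\lambda L-\frac1\mu(L-f^*D)-F$. It shows that all of
$H^0(K_F+\up{(\lambda-\frac1\mu)L|_F})$ lifts. Then apply vanishing on $F$ to
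$$(\lambda-\tfrac1\mu)L|_F-\tfrac n{\deg D'}(L|_F-g^*D')-\textstyle\sum C_i
\equiv(\lambda-c)L|_F.$$
In case (b), restrict $K_{X'}+\up{(\lambda-c)L}+S+F$ to $F$ and then to
$S|_F$, using vanishing twice. The remaining claims hold because
$|K_C+\Delta|$ is free for $\deg\Delta\ge2$ and very ample for
$\deg\Delta\ge3$.
\end{proof}

\begin{lem}\label{fib}
Let $k\ge d$. Assume that $\varphi_k$ is not generically finite and that
$\theta_k\le P_k-3$. Then $\varphi_k(F)$ is a curve, and some
$c\le\max\{k,\frac1\mu+\frac k2\}$ is admissible for the set of components
$C_1,\dots,C_n$ of a general fiber of $\varphi_k|_F$.
\end{lem}
\begin{proof}
The first claim follows from $P_k>\theta_k+1$. Let $g:F\to\Gamma$ be the Stein
factorization of $\varphi_k|_F$. If $\dim R_k|_F\ge3$, a general $h/t^k$ has at
least $2n$ poles on $\Gamma$. So (a) holds with $\deg D'\ge2n/k$. Otherwise
$h^0(kK_{X'}-F)\ge P_k-2>\theta_k\ge1$, so $|kK_{X'}-F|$ is not composed with
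$f$. Its movable part gives (b) with $c=k$.
\end{proof}

\begin{setup}\label{RR}{\bf Plurigenera.}
Assume $p_g=1$. The basket of $X$ consists of pairs $Q=(b,r)$, standing for
$\frac1r(1,-1,b)$ with $0<2b\le r$. Put $y_+=\max\{y,0\}$ and
$$a_k=P_k-P_{k-1},\qquad \Lambda_k=\sum_Q\sum_{i\ge1}(kb-ir)_+ .$$
Since $\chi(\OO_X)=0$, Reid's formula \cite[10.3]{Re} can be written as
\begin{gather}
K_X^3=2P_2-\sum\frac{b(r-b)}r,\qquad \sum b=4P_2-a_3,\label{vol}\\
a_{k+1}=(2k-k^2)P_2+\tbinom k2a_3+\Lambda_k\qquad(k\ge2).\label{ak}
\end{gather}
Following the unpacking of \cite{CC1}, attach to $Q$ the non-negative integers
$$p_2=(3b-r)_+,\qquad p_3=(4b-r)_+-2p_2,\qquad p_4=b-p_2-p_3,$$
and put $n_i=\sum_Qp_i$. Then
$$a_4=3a_3-3P_2+n_2,\qquad a_5=2a_4-2P_2+n_3 .$$
We have $b(r-b)/r\ge\frac12p_2+\frac23p_3+\frac34p_4$, with equality only for
$r\le4$. Therefore
\begin{equation}\label{ineq}
\begin{split}
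0<12K_X^3&\le24P_2-6n_2-8n_3-9n_4\\
&=a_4+a_5-P_2\le2(a_3+a_4-P_2)\le6a_3 .
\end{split}
\end{equation}
In particular $a_3\ge1$, $d\le3$ and $P_4\ge2P_2+1$.

Let $r_X$ be the Cartier index of $X$. The non-Gorenstein points are isolated,
so $r_XK_X^2\cdot S\in\bZ$ for every Weil divisor $S$. The use of this fact to
bound the components of $T$ also appears in \cite{Yu}.
\end{setup}

\begin{lem}\label{small}
Assume $P_2=1$ and $P_5\le5$. Then $\theta_5\le P_5-3$, and the basket is one
of the following:
\begin{align*}
P_5=4:\quad&\{(1,2),(1,3),(1,4)\},\ \{(1,2),(1,3),(1,5)\},\\
&\{(1,2),(2,7)\},\ \{(2,5),(1,4)\};\\
P_5=5:\quad&\{(1,2),(1,3),(1,3)\},\ \{(3,8)\},\ \{(2,5),(1,3)\}.
\end{align*}
\end{lem}
\begin{proof}
The relations in \ref{RR} force $a_3=a_4=1$. So $\sum b=3$, $n_2=1$ and
$K_X^3=\sum b^2/r-1>0$, which gives the list (compare \cite{CC0}). The number
$r_XK_X^3$ is 2 for the last basket and 1 for the others.

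On the canonical model, $T$ therefore has at most two components. If it has
two, they are reduced and of equal degree. If $D$ had two points in its
support, their coefficients would then be equal, contrary to $\theta_3=1$. So
$D=\mu P$ for one point $P$, and $\frac13\le\mu<\frac12$ because $\theta_2=0$.
Thus $\theta_5\le2$. If $P_5=4$, then $T$ is prime, so $1/\mu$ is an integer
and $\theta_5=1$.
\end{proof}

\section{\bf A technical theorem}

\begin{setup}{\bf Assumptions.}
Assume $p_g=1$. Let $h_i\in R_{d_i}$, $i=1,2,3$, be such that $t,h_1,h_2,h_3$
are algebraically independent. Put $s=d_1+d_2+d_3$, and define a rational
function $J$ by
$$d(h_1/t^{d_1})\wedge d(h_2/t^{d_2})\wedge d(h_3/t^{d_3})=J\,t .$$
Let $Z$ be a subset of the fiber of $(h_i/t^{d_i})_i:X\dashrightarrow\bC^3$
over a general point $(c_i)$. Put $g_i=h_i-c_it^{d_i}$, and let $I_Z\subset R$
be the homogeneous ideal of $Z$. For $h\in R_k$ and $z\in Z$ we write $h(z)$
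for the value of $h/t^k$. The $g_i$ may have common curves or surfaces of
zeros.
\end{setup}

\begin{thm}\label{key}
Let $(\ell_z)\in\bC^Z$ satisfy $\sum_z\ell_zh(z)=0$ for all $h\in R_m$. Then
there is $u\in R_{s+1-m}$ such that
$$u(z)=\ell_zJ(z)\ \text{ for all }z\in Z,\qquad uI_Z\subset(g_1,g_2,g_3).$$
\end{thm}
\begin{proof}
On the canonical model, $H^i(\OO(kK))=0$ for $i=1,2$ and all $k\in\bZ$. This
follows from $h^1(\OO)=h^2(\OO)=0$, vanishing and Serre duality. So $R$ is a
Gorenstein ring of dimension 4 with $\omega_R=R(1)$.

The ring $R/I_Z$ is Cohen--Macaulay of dimension 1. By local duality,
$\operatorname{Ext}^3_R(R/I_Z,R)_{1-m}$ is dual to
$$H^1_{\mathfrak m}(R/I_Z)_m=\operatorname{coker}(R_m\to\bC^Z).$$
So $(\ell_z)$ defines an element $\ell$ of this Ext group. The surjection
$R/(g_1,g_2,g_3)\to R/I_Z$ lifts to a map from the Koszul complex of the $g_i$
to a free resolution of $R/I_Z$. This does not require the Koszul complex to
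be exact. Dualizing gives a graded $R$-linear map
$$\operatorname{Ext}^3_R(R/I_Z,R)\longrightarrow
\big(R/(g_1,g_2,g_3)\big)(s).$$
Let $u$ represent the image of $\ell$. Since $I_Z\ell=0$, we have
$uI_Z\subset(g_1,g_2,g_3)$.

Near $z\in Z$ the $g_i$ are local coordinates, so there the Koszul complex
resolves $\OO_Z$. The duality pairing of $\ell$ with a local section $h$ of
$\OO(mK)$ is thus the Grothendieck residue at $z$ of the 3-form
$hu/(g_1g_2g_3)$. This residue is $h(z)u(z)/J(z)$, and so
$\ell_z=u(z)/J(z)$.
\end{proof}

\begin{cor}\label{CB}
{\rm(i)} If $m\ge\max d_i$ and $2m\ge s+1$, then $\deg\varphi_m\le2$. If the
degree is 2, the covering involution $\iota$ satisfies $\iota^*t=-t$.

{\rm(ii)} If $\varphi_{s+1}$ is not birational, then the canonical model is a
hypersurface of degree $2s+4$ in $\bP(1,d_1,d_2,d_3,s+2)$, a double cover of
$\bP(1,d_1,d_2,d_3)$.

{\rm(iii)} $\dim R_m|_Z+\dim R_{s+1-m}|_Z\ge|Z|$ for all $m$.
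\end{cor}
\begin{proof}
Let $Z=\{z,z'\}$ lie in a general fiber of $\varphi_m$, and take
$\ell=(1,-1)$. In (i) we have $\deg u\le m$, so $u(z)=u(z')$ and
$J(z)=-J(z')\neq0$. This cannot hold for all pairs among three points. It also
gives $\iota^*J=-J$, whence $\iota^*t=-t$.

In (ii), $u$ is a non-zero constant, so $I_Z=(g_1,g_2,g_3)$. Hence
$R/(t,h_1,h_2,h_3)$ has length 2, and $R$ is free of rank 2 over
$\bC[t,h_1,h_2,h_3]$. The second generator has degree $s+2$ because
$\omega_R=R(1)$. Statement (iii) is immediate from the theorem.
\end{proof}

A different criterion for recognizing such hypersurfaces is
\cite[Theorem 8.1]{CHJ}.

\section{\bf Proof of the main theorem}

\begin{prop}\label{deg}
We have $\deg\varphi_7\le2$. If equality holds and $p_g=1$, then the covering
involution satisfies $\iota^*t=-t$.
\end{prop}
\begin{proof}
{\bf Case 1.} $p_g\ge2$. By Lemma \ref{surf}(i), $|7K_{X'}||_F$ contains
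$|2K_F|$ and $|3K_F|$. One of these gives a map of degree at most 2.

{\bf Case 2.} $p_g=1$ and $P_2\ge2$. By Lemma \ref{surf}(i), $\varphi_6$ is
generically finite. If $|5K_{X'}|$ were composed with $f$, then
$\theta_5=P_5-1\ge4$, contradicting Lemma \ref{surf}(iii). So Corollary
\ref{CB}(i) applies with $(d_i)=(2,5,6)$.

{\bf Case 3.} $P_2=1$, so that $d=3$. If $\varphi_5$ is generically finite,
use $(d_i)=(3,5,5)$. Otherwise $\mu\le\frac23$, so $\theta_5\le3$. Together
with Lemma \ref{small} this gives $\theta_5\le P_5-3$. Lemma \ref{fib} with
$k=5$ yields $c\le\frac{11}2$. By Lemma \ref{curve}, $\varphi_7$ separates the
components $C$ of a general fiber of $\varphi_5$, and its restriction to $C$
contains $|K_C|$. Hence $\deg\varphi_7\le2$. In case of equality $C/\iota$ is
rational. Then $X/\iota$ is uniruled, so $t$ is not invariant.
\end{proof}

From now on we assume $\deg\varphi_7=2$ and put $Y=X'/\iota$.

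\begin{lem}\label{conic}
In the situation of Lemma \ref{fib}, let $m\ge\max\{k,7\}$ be such that
$\varphi_m$ is not birational. If $(m-1-c)\xi>1$ and $(m-2)\mu>2$, then $Y$ is
rational.
\end{lem}
\begin{proof}
By Lemma \ref{curve}, $\iota$ preserves $C$, and $|K_C+\Delta|$ factors through
$\iota$, where $\Delta=\up{(m-1-c)L}|_C$ has degree at least 2. So
$C/\iota\cong\bP^1$ and $\Delta$ is one fiber of $C\to C/\iota$. Let $W$ be the
base of the Stein factorization of $\varphi_k$. Then $\Delta$ gives a rational
section of $Y\to W$, so $Y$ is birational to $W\times\bP^1$. The general fiber
of $W\to\bP^1$ is $\Gamma$. It remains to show that $\Gamma$ is rational.

Suppose not. Then $F$ is irregular, and Lemma \ref{surf}(ii) gives
$(m-1-\frac1\mu)\xi\ge(m-1-\frac1\mu)\frac{2\mu}{1+\mu}>2$. So both
$\iota$-eigensheaves of
$$\mathcal E=g_*\OO_F\big(K_F+\up{(m-1-\tfrac1\mu)L|_F}\big)$$
are non-zero. By vanishing, $H^1(\mathcal E\otimes P)=0$ for all
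$P\in\operatorname{Pic}^0(\Gamma)$. On a curve of positive genus, a non-zero
bundle with this property has a section (compare \cite{CH}). So both
eigensheaves have sections, and these lift to $R_m$ by the proof of Lemma
\ref{curve}. But $\iota$ acts on $R_m$ by a scalar, a contradiction.
\end{proof}

\begin{prop}\label{rat}
If $P_2\ge2$, then $Y$ is rational.
\end{prop}
\begin{proof}
By Tsen's theorem, a surface of minimal degree in a projective space over
$\bC(\bP^1)$ is rational over that field. Since $|7K_{X'}||_F$ contains
$|2K_F|$, this settles the case where $F$ is a $(1,2)$- or $(2,3)$-surface.
Assume that it is neither. Then $\theta_4\le2$ by Lemma \ref{surf}(i), and so
$p_g=1$.

Suppose that $\varphi_4$ is generically finite. Take $h_1=x_2$ and general
$h_2,h_3\in R_4$. Let $Z$ be the part of the fiber lying on $F$. Since
$\dim R_7|_Z\le|Z|/2$, Corollary \ref{CB}(iii) gives $\dim R_4|_Z\ge|Z|/2$.
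Hence $\dim R_4|_F\ge|Z|/2+2$. On the other hand
$|Z|=\deg(\varphi_4|_F)\cdot\deg\varphi_4(F)$. So $\varphi_4|_F$ has degree 2
onto a surface of minimal degree, and $Y$ is rational.

Otherwise Lemma \ref{fib} applies with $k=4$, because $P_4\ge5$. It gives
$c\le4$, and $\xi\ge\frac23$ by Lemma \ref{surf}(ii). Now use Lemma
\ref{conic} with $m=7$.
\end{proof}

The rationality of $Y$ for $P_2=1$ is part of Proposition \ref{P21} below,
which completes the proof of Theorem \ref{main}.

\section{\bf The trace of the involution}

\begin{setup}{\bf Traces.}
Assume $p_g=1$. Write $R=R^+\oplus R^-$, where $\iota^*$ acts on $R_k^\pm$ by
$\pm(-1)^k$, and put $P_k^-=\dim R_k^-$. Then $\varphi_k$ is birational exactly
when $P_k^->0$. Define
\begin{gather*}
\tau_k=(-1)^k\sum_i(-1)^i\operatorname{tr}\big(\iota\,|\,H^i(kK_X)\big),\\
v_k=\tau_{k+1}-\tau_k,\qquad E_k=v_{k-1}-2v_{k-3}+v_{k-5}.
\end{gather*}
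By duality $\tau_{1-k}=\tau_k$, and $\tau_1=2$. So $v_{-k}=-v_k$,
$v_1=P_2-2$, and
\begin{equation}\label{v}
v_k=a_{k+1}-2(P^-_{k+1}-P^-_k)\qquad(k\ge2).
\end{equation}
In particular
\begin{gather*}
E_4=a_4-3P_2+6,\qquad E_5=a_5-2a_3=8P_2-2n_2-3n_3-4n_4,\\
E_6=a_6-2a_4+P_2-2,
\end{gather*}
and $E_k=a_k-2a_{k-2}+a_{k-4}$ if $k\ge7$ and $P_k^-=0$.
\end{setup}

Below, $\sum'$ is a sum over $i\ge0$ in which the term $i=0$ is halved. The
symbol $[\,\cdot\,]$ is 1 if the enclosed statement holds and 0 otherwise.

\begin{prop}\label{Lef}
We have $E_k=\sum_Qe_k(Q)$. For each basket point $Q=(b,r)$, the sequence
$e_k(Q)$ is zero or of one of the following types, with
$\eta,\varepsilon\in\{\pm1\}$.
\begin{itemize}
\item[(I)] $e_k=-(s_{k-1}-2s_{k-2}+2s_{k-4}-s_{k-5})$, where
$(\eta,\varepsilon)\ne(1,-1)$ and
$$s_j=s_{-j}=\varepsilon^j{\textstyle\sum'}\eta^i(jb-ir)_+\qquad(j\ge0).$$
\item[(II)] $e_k=w_{k-1}-2w_{k-3}+w_{k-5}$, where
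$$w_j=-w_{-j}=\varepsilon^j{\textstyle\sum'}\eta^i
[\,jb-ir\text{ is positive and odd}\,]\qquad(j\ge0).$$
\item[(III)] $Q=(1,4)$, $e_4=1$ and $e_5=-2$. In this case some point $(1,2)$
contributes zero.
\end{itemize}
\end{prop}
\begin{proof}
We work on a terminal model with nef canonical divisor on which $\iota$ is
biregular. Its basket is that of $X$, since the plurigenera determine the
basket \cite{Fl2}. Apply the Lefschetz--Riemann--Roch theorem \cite{BFQ,To} to
the stack of local index one covers. It writes $\tau_k$ as a sum over the
components of the fixed loci of the lifts $g$ of $\iota$. A component of
dimension $j$ contributes $\zeta^k$ times a polynomial in $k$ of degree at
most $j$, where $-\zeta$ is the eigenvalue of $g$ on $\omega$. Fixed surfaces
have $\zeta=1$. Since $E_k$ is obtained from $\tau_k$ by the difference
operator with symbol $(1-\zeta^{-1})^3(1+\zeta^{-1})^2$, the terms with
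$\zeta=\pm1$ do not affect $E_k$.

If $\zeta\ne\pm1$, then $g^2$ is a non-trivial element of the covering group
$\mu_r$ of a non-Gorenstein point, so the fixed point is isolated. The lifts
of $1$ and $\iota$ form an abelian group, because $\mu_r$ acts faithfully on
$\omega$. By the classification in \cite[Section 6]{Re}, the cover is
$\{\phi=0\}\subset\bC^4$, with a diagonal action and $\phi$ semi-invariant.
The weights of $\mu_r$ are $(1,-1,b,0)$, or $(1,3,1,2)$ for type $cAx/4$. Put
$n=\operatorname{ord}\phi(0,0,0,z_4)$. The basket of the point is
$n\times(b,r)$, respectively $(1,4)$ and $\frac{n-1}2\times(1,2)$.

The local ring is free over $\bC\{z_1,z_2,z_3\}$ with basis
$1,\dots,z_4^{n-1}$. So $g=\operatorname{diag}(\alpha,\beta,\gamma,\psi)$
contributes to $\tau_k$ the term
$$\frac\nu r\cdot\frac{\zeta^k}{(1-\alpha)(1-\beta)(1-\gamma)},\qquad
\nu=\sum_{j<n}\psi^j,\quad\zeta=-\alpha\beta\gamma\psi^{1-n}.$$

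First let the weights be $(1,-1,b,0)$. Then $\psi=\pm1$ and
$\nu\in\{0,1,n\}$, and we share the contribution equally among $\nu$ basket
points. Let $\nu\ne0$, so that $\zeta=-\alpha\beta\gamma$. As $g^2\in\mu_r$,
we have $\alpha\beta=\pm1$. The lifts are indexed by the roots of
$\alpha^r=\eta$, and $\zeta=\varepsilon\alpha^b$.

If $\alpha\beta=1$, then $(\eta,\varepsilon)\ne(1,-1)$ because $\iota\ne1$,
and one share of $\tau_k+\tau_{k+1}$ is
$\frac1r\sum\zeta^k/(2-\alpha-\alpha^{-1})$. If $\alpha\beta=-1$, one share of
$v_k$ is $\frac1r\sum\zeta^k/(\alpha-\alpha^{-1})$. Now
$\frac1r\sum_{\alpha^r=\eta}\alpha^j$ equals $\eta^{j/r}$ if $r\mid j$, and 0
otherwise. Taking differences in $j=kb$ shows that the two sums are $-s_k$ and
$w_k$, up to terms which do not affect $E_k$. This gives (I) and (II).

Finally consider type $cAx/4$, where $n$ is odd. If $\psi=-1$, or if
$\psi=\pm\sqrt{-1}$ and $n\equiv1\pmod4$, then $\nu=1$ and the same computation
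applies to $(1,4)$. If $\psi=1$, we get $n$ times a contribution of $(1,4)$
with $\eta=1$. Twice such a contribution is a type (II) contribution of
$(1,2)$, so the claim holds again.

There remains the case $\psi=\pm\sqrt{-1}$, $n\equiv3\pmod4$. The function
$\phi$ contains $z_2^2$, $z_4^n$ and a non-zero quadric in $z_1,z_3$. So, up
to exchanging $z_1$ and $z_3$, the lifts are
$\operatorname{diag}(\zeta,\zeta^3,\zeta^5,\zeta^2)$ with $\zeta^4=-1$. They
contribute $\frac18\sum_{\zeta^4=-1}(\zeta^{k+2}+\zeta^{k+5})$ to $\tau_k$,
which gives (III).
\end{proof}

\begin{setup}\label{val}{\bf Some values.}
The following are read off from Proposition \ref{Lef}.
\begin{itemize}
\item[(a)] Type (I) with $\varepsilon=1$ has $e_4=b-\eta p_2$,
$e_5=-\eta p_3$ and
$$e_6=-\eta\big((5b-r)_+-2(4b-r)_+\big)-(5b-2r)_+ .$$
If $3b\ge r$, then $e_5+e_7=-2\min\{p_2,p_3\}$.
\item[(b)] Type (I) with $\varepsilon=-1$ has $e_5=-3p_3-4p_4$. For $r=2$ it
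gives the same sequence as $\varepsilon=1$.
\item[(c)] Type (II) has
$e_4=\varepsilon(\eta[p_2\text{ odd}]-[b\text{ odd}])$ and
$e_5=\eta[r\text{ odd},\,4b>r]$. If $3b\ge r$, then $e_5+e_7=0$ and
$2e_9+e_{11}=e_5$.
\item[(d)] Let $b=1$. In cases (a) and (c) we have $e_k=\pm(u_{k-4}-u_{k-2})$,
where $u_j=(\pm1)^{j/r}[\,r\mid j\,]$. The sequences in (a) are exactly those
of type (II) with $\varepsilon=-1$.
\end{itemize}
\end{setup}

\begin{lem}\label{eps}
If $P_2=1$ or $a_3=1$, we may take $\varepsilon=1$ at all points of type
{\rm(I)}.
\end{lem}
\begin{proof}
Every point has $e_5\le p_3$. A point as in \ref{val}(b) with $r>2$ has
$e_5\le p_3-4$. It would give $E_5\le n_3-4$, that is,
$2n_2+4n_3+4n_4\ge8P_2+4$. If $P_2=1$, double this inequality. If $a_3=1$, add
$4(n_2+n_3+n_4)=16P_2-4$. In both cases $6n_2+8n_3+9n_4\ge24P_2$,
contradicting \eqref{ineq}.
\end{proof}

\begin{prop}\label{P21}
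If $P_2=1$, then $V$ is in case {\rm(1)} or {\rm(4)} of Theorem \ref{class},
with the stated value of $m(V)$, and $Y$ is rational.
\end{prop}
\begin{proof}
By Lemma \ref{eps} and \ref{val}, every point has $e_4\le b+p_2$. So
$$3a_3+n_2=E_4\le4-a_3+n_2 .$$
Hence $a_3=1$ and equality holds at every point. By \ref{val}(c),(d) we may
then regard all points as being of type (I), with $\varepsilon=1$, and with
$\eta=-1$ whenever $p_2>0$.

By \eqref{ak}, $E_5-E_6=2+2\Lambda_3+\Lambda_4-\Lambda_5$. Substituting
\ref{val}(a) turns this into
$$\sum_{\eta=-1}\max\{p_2,p_3\}
+\sum_{\eta=1}\big((5b-r)_+-2(4b-r)_+\big)=1 .$$
All terms are non-negative, and $n_2\ge1$ by \eqref{ineq}. So $n_2=1$, and the
basket is listed in Lemma \ref{small}. Moreover $(3,8)$ and $(2,7)$ do not
occur, $(1,3)$ has $\eta=1$, and $(1,4)$ has $\eta=-1$.

The points $(1,2)$, $(2,5)$, $(1,3)$, $(1,4)$, $(1,5)$ now have
$e_7=0,-3,1,0,-\eta$ respectively, while $E_7=\Lambda_6-2\Lambda_4-4$. For the
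baskets
$$\{(1,2),(1,3),(1,3)\},\quad\{(2,5),(1,3)\},\quad\{(2,5),(1,4)\}$$
we get $E_7=0,0,1$ and $\sum e_7=2,-2,-3$. So these are impossible. The basket
is $\{(1,2),(1,3),(1,r)\}$ with $r=4$ or $5$, and $E_7=0$ forces $\eta=1$ at
$(1,5)$.

Thus $r$ determines all $E_k$, and by \eqref{v} all $P_k^-$. The same analysis
applies to $X_{28}$ and to Example \ref{quot}. So the least $k$ with $P_k^->0$
is 14 if $r=5$ (volume $\frac1{30}$), and 10 if $r=4$ (volume $\frac1{12}$).

Suppose that $\varphi_5$ is generically finite. Since $(P_3,P_4,P_5)=(2,3,4)$,
we can take $(d_i)=(3,4,5)$. For $r=5$, Corollary \ref{CB}(ii) gives $X_{28}$.
For $r=4$, apply Corollary \ref{CB}(iii) with $m=9$ to a whole fiber $Z$. It
gives $|Z|/2+1\ge|Z|$, so $Y$ is birational to $\bC^3$.

Suppose that $\varphi_5$ is not generically finite. As in Proposition
\ref{deg} we have $c\le\frac{11}2$, so $\xi\ge\frac4{13}$. Using \eqref{xi}
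with $k=10$ and then $k=12$ gives $\xi\ge\frac25$ and $\xi\ge\frac5{12}$. So
$\varphi_{12}$ is birational, and $r=4$. Lemma \ref{conic} with $m=9$ shows
that $Y$ is rational.
\end{proof}

\section{\bf Proof of Theorem \ref{class}}

By Proposition \ref{P21} we may assume that $P_2\ge2$ and that $\varphi_9$ is
not birational. Then $p_g=1$ by \cite{Ch}, so $d=2$. We must show that the
canonical model is $X_{22}$ or $X_{6,20}$.

\begin{setup}\label{g2}{\bf The curves of genus two.}
The map $\varphi_3$ is not generically finite. Otherwise Corollary
\ref{CB}(ii) would give $X_{20}\subset\bP(1,2,3,3,10)$. This has
$K^3=\frac19$ and $a_4+a_5-P_2=1$, contrary to \eqref{ineq}.

By Lemma \ref{surf}(i), $|K_F|$ lifts to $R_3$ and $|3K_F|$ lifts to $R_9$. So
$F$ is a $(1,2)$-surface. Let $C$ be a general member of its canonical pencil.
It has genus 2, and $c=1+\frac2\mu\le5$ is admissible by Lemma
\ref{surf}(ii). The involution $\iota$ acts on $C$ as the hyperelliptic
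involution.

We claim that $\xi\ge\frac12$. Lemma \ref{curve} gives $\xi\ge\frac13$, and
$k=10$ gives $\xi\ge\frac25$. If $\xi<\frac12$, let $n\ge1$ be the largest
integer with $(2n+1)\xi>n$. Then $k=2n+7$ gives
$\xi\ge\frac{n+3}{2n+7}>\frac{n+1}{2n+3}$, a contradiction. Since $\varphi_9$
is not birational, every admissible $c$ satisfies
\begin{equation}\label{star}
(8-c)\xi\le2;\quad\text{so }c\ge4,\text{ and }c=4\text{ implies }\xi=\tfrac12.
\end{equation}
In particular $\mu\le\frac23$.

The divisor of $t$ on $X'$ meets $C$ only at the Weierstrass point $o$ lying
over the base point of $|K_{F_0}|$. Hence $L|_C=\xi\,o$, and $r\xi\in\bZ$ for
the index $r$ of $X$ at $\pi(o)$ (see also \cite[Lemmas 2.5, 2.6]{Yu}). We
write $\bar F$ and $\bar C$ for the images of $F$ and $C$ in $X$.
\end{setup}

\begin{lem}\label{half}
If $\xi=\frac12$, then $\bar F\cdot\bar C\ge\frac34$ and $P_{11}^-\le1$.
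\end{lem}
\begin{proof}
Let $S$ be an effective divisor on $X$ which contains $\bar C$ and is
transversal to $\bar F$ at its generic point. We first show
\begin{equation}\label{adj}
(K_X+\bar F+S)\cdot\bar C\ge\tfrac52 .
\end{equation}
On a local index one cover, $\bar F$ and $S$ are Cartier. Let $\tilde C$ be the
normalized preimage of $\bar C$. Comparing their Koszul complex with a
resolution, as in Theorem \ref{key}, shows that the generic adjunction
isomorphism $\omega_{\tilde C}\to\OO(K+\bar F+S)|_{\tilde C}$ has no poles. As
$\xi\notin\bZ$, the map $\tilde C\to C$ is ramified over $o$. So the degree in
\eqref{adj} is at least $\deg(K_C+\frac12o)$.

Since $|K_F|$ lifts, we may take $S\in|K_X+\bar F|$. This gives
$\bar F\cdot\bar C\ge\frac34$.

Suppose that $y,y'\in R_{11}^-$ are independent. On $C$, the functions
$y/t^{11}$ and $y'/t^{11}$ are odd, with a single pole at $o$, of order at
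most $\frac{11}2$. So the order is 5, and they are proportional on $C$. Let
$M$ be the movable part on $X$ of the pencil $\langle y,y'\rangle$. Only the
point $o$ contributes to $\pi^*M\cdot C$, and hence
$M\cdot\bar C\le11\xi-5=\frac12$.

If $y'/y$ is constant on $F$, then $M\cdot\bar C\ge\bar F\cdot\bar C\ge\frac34$.
Otherwise \eqref{adj} applies to the member of $M$ through $\bar C$. As
$\bar F\cdot\bar C\le2\xi=1$, it gives $M\cdot\bar C\ge1$. Both are
contradictions.
\end{proof}

\begin{lem}
$P_2=2$ and $P_3=3$.
\end{lem}
\begin{proof}
As $P_3>P_2$, it suffices to exclude $P_3\ge4$. If $\theta_3\le P_3-3$, Lemma
\ref{fib} gives $c\le\frac72$, contrary to \eqref{star}. So $\theta_3\ge2$.
Then $\mu=\frac23$, $c=4$ and $\xi=\frac12$. Since $\theta_2\ge1$, we have
$D=\frac23P$ for a point $P$.

Apply Lemma \ref{curve} with $\lambda$ slightly larger than 8. It shows that
$|9T+T_{\rm red}|$ cuts on $C$ a system whose movable part has degree at least
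5. So $T_{\rm red}\cdot\bar C\ge\frac12=T\cdot\bar C$. Hence the components of
$T$ meeting $\bar C$ positively are reduced in $T$. Their multiplicity in
$\pi_*f^*P\le\frac32T$ is then at most 1. This gives
$\bar F\cdot\bar C\le\frac12$, contrary to Lemma \ref{half}.
\end{proof}

Now $\sum b=7$, $a_{k+1}=\frac12(7k-3k^2)+\Lambda_k$, and Lemma \ref{eps}
applies. By \eqref{ineq}, $2n_3+3n_4<6$.

\begin{lem}
$(n_2,n_3,n_4)$ is $(5,1,1)$ or $(5,2,0)$.
\end{lem}
\begin{proof}
If $n_4=0$, all points have $3b\ge r$ and $\Lambda_6=6n_2+3n_3$. So
\begin{equation}\label{57}
E_5+E_7=a_7-a_5-a_3=4-2n_3 .
\end{equation}
By \ref{val}(a),(c) the left side is at most 0. Hence $n_3=2$.

It remains to exclude the basket $\{6\times(1,2),(1,r)\}$ with $r\ge4$. Here
$E_5=0$, so type (III) does not occur. We have
$$(a_4,\dots,a_9)=\big(3,\,2,\,4+(5-r)_+,\,3+(6-r)_+,\,5+(7-r)_+,\,
4+(8-r)_+\big).$$
Thus $E_7+E_9=2$ for $r\le6$, and $E_6+E_8=-2$ for $r\ge7$. By \ref{val}(d)
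the local contributions to these sums are $\pm(u_3-u_7)$ and $\pm(u_2-u_6)$.
They all vanish in the respective ranges, a contradiction.
\end{proof}

\begin{setup}\label{two}{\bf The two complete intersections.}
In both cases $P_4=5$. Since $|K_F|$ lifts to $R_3$, there is $x_3\in R_3$ with
$t,x_2,x_3$ algebraically independent. Choose $x_4$ such that
$A=\bC[t,x_2,x_3,x_4]\subset R$ contains $R_4$. We write $\operatorname{mult}$
for the multiplicity of a graded ring, so that
$K_X^3=\operatorname{mult}R=2\operatorname{mult}R^+$.

Suppose first that $\varphi_4$ is not generically finite. As $\theta_4\le2$,
Lemma \ref{fib} and \eqref{star} give $c=4$ and $\xi=\frac12$. So
$P^-_{10}>0$ by Lemma \ref{curve}. The ring $A$ has one relation, of degree at
least 5. Intersecting $L$ with two general movable divisors of large degree
from $A$ gives
$$K_X^3\ge\xi\operatorname{mult}A\ge\tfrac5{48}>\tfrac1{10}.$$

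Suppose next that $\varphi_4$ is generically finite. Then $A$ is a polynomial
ring, and $K_X^3\ge\frac1{12}$. In case $(5,2,0)$ we have $P_5=7$, so there is
$x_5\in R_5\setminus A_5$. Then $P_{10}^->0$ by Corollary \ref{CB}(ii). The
ring $A[x_5]$ has one relation, of degree at least 6, so
$K_X^3\ge\frac1{10}$.

In case $(5,1,1)$, \eqref{ineq} gives $K_X^3\le\frac1{12}$. So $A$ is a
polynomial ring, equality holds, and the basket is
$\{5\times(1,2),(1,3),(1,4)\}$. The plurigenera are those of $X_{22}$, hence
$R_{10}=A_{10}$. By Corollary \ref{CB}(ii) the canonical model is $X_{22}$.

In case $(5,2,0)$, assume that the basket contains neither $(1,3)$ nor
$(3,8)$. Since $\sum(r-2b)=2$, all its points have $b/r\ge\frac25$. By
\eqref{vol}, $K_X^3\le\frac1{10}$, with equality only for
$\{3\times(1,2),2\times(2,5)\}$. So this is the basket, and the relation of
$A[x_5]$ has degree 6. The plurigenera are those of $X_{6,20}$. For
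$0\ne y\in R_{10}^-$, the inclusion $A[x_5]\oplus yA[x_5]\subset R$ is then an
equality, by comparing Hilbert series. The canonical model is $X_{6,20}$.
\end{setup}

The following proposition completes the proof of Theorem \ref{class}.

\begin{prop}
In case $(5,2,0)$ the basket contains neither $(1,3)$ nor $(3,8)$.
\end{prop}
\begin{proof}
Suppose that it does. Then it is $\{4\times(1,2),(3,8)\}$ or
$$\{(6-b)\times(1,2),\ (1,3),\ (b,2b+1)\},\qquad1\le b\le6 .$$
In each case $\Lambda_{10}\ge122$, so $a_{11}\ge7$.

{\bf Step 1.} By \eqref{57} and \ref{val}(a), a point of type (I) has $b=1$.
By \ref{val}(d) we may regard all non-zero contributions as being of type
(II). So \ref{val}(c) gives
$$v_{10}-3v_6+2v_4=2E_9+E_{11}=E_5=0 .$$
As $v_4=2$ and $v_6=3$, we get $v_{10}=5$. By \eqref{v} and \ref{two},
$P_{11}^->P_{10}^-\ge1$. Lemma \ref{half} now gives $\xi>\frac12$. So
$\varphi_4$ is generically finite by \ref{two}.

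Apply Theorem \ref{key} with $(h_i)=(x_2,x_3,x_4)$, $m=9$ and
$Z=\{z,\iota z\}$. Then $u$ is a non-zero multiple of $t$, so
\begin{equation}\label{tI}
tI_Z\subset(g_1,g_2,g_3).
\end{equation}

{\bf Step 2.} Take $y'\in R_{11}^-\setminus tR_{10}^-$. After subtracting an
element of $tR^-_{10}$, we may assume $y'\in I_Z$. Since $R_8^-=R_9^-=0$,
\eqref{tI} gives $ty'=g_1y$ with $0\ne y\in R_{10}^-$. So $t$ divides $x_2y$,
but not $y$. Hence $t$ and $x_2$ vanish on a common divisor of the canonical
model, and
\begin{equation}\label{fix}
L^2\cdot F<2K_X^3 .
\end{equation}

{\bf Step 3.} By \eqref{tI}, $tx_5\in A_6$. After changing $x_5$ we have
$$tx_5=\alpha x_2x_4+\beta x_3^2+\gamma x_2^3,\qquad
(\alpha,\beta,\gamma)\ne0 .$$

Suppose that $\beta=0$ and $\alpha\ne0$. After changing $x_4$ we have
$tx_5=x_2x_4$. The net $t^{-1}g_1\langle t^4,tx_3,x_4\rangle\subset R_5$ gives
$5K_{X'}\ge F+S$, where $G=S|_F$ is an $\iota$-invariant smooth irreducible
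curve with $G^2\ge2$. By the Hodge index theorem, $2g(G)-2\ge4$. Lemma
\ref{curve} with $c=5$ gives $L\cdot G\ge\frac23$, and then $k=8$ gives
$L\cdot G\ge\frac34$. So $\varphi_9|_G$ is birational, a contradiction.

Two cases remain. If $\beta\ne0$, the function $(x_3/t^3)^2$ on $F$ comes from
$R_5/t^5$, because $x_2/t^2$ is constant on $F$. So \ref{adm}(a) holds for $C$
with $\deg D'\ge\frac25$. If $\alpha=\beta=0$, then $\theta_5\ge3$ and
$\mu\ge\frac35$. In both cases some $c\le\frac92$ is admissible, and
\eqref{star} gives $\frac12<\xi\le\frac47$.

By \ref{g2}, the denominator of $\xi$ divides an index in the basket. This
index must be $r=2b+1$ with $b\ge3$. Therefore
$$\xi\ge\frac{b+1}r,\qquad K_X^3=\frac{b+2}{6r}.$$
If $\mu\ge\frac35$, Lemma \ref{surf}(ii) gives
$K_X^3\ge\frac35\cdot\frac38\,\xi$, so $b\le1$. If $\beta\ne0$, we use
\eqref{fix} and $6rL^2\cdot F\in\bZ$ to get
$$\frac{2(b+1)}{5r}\le\frac25\,\xi\le L^2\cdot F\le\frac{2b+3}{6r},$$
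so again $b\le1$. This contradicts $b\ge3$.
\end{proof}

\begin{setup}{\bf Final remarks.}
Two questions are left open. First, we do not know whether every 3-fold in
case (4) is a quotient of an $X_{6,16}$ as in Example \ref{quot}. Second, for
$P_2\ge2$ we have not listed the double covers on which $\varphi_9$ is
birational but $\varphi_7$ is not. They include
$X_{16}\subset\bP(1,1,2,3,8)$, $X_{18}\subset\bP(1,2,2,3,9)$ and the 3-fold
$\tilde X$ of Example \ref{quot}.
\end{setup}

\end{document}
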